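\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dir}[2]{\langle #1,#2\rangle}

\title{Existence of Halvings of Strength Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can the $k$-subsets of a $v$-set be split into two classes that cover each set of at most $t$ points equally often?
Each such set has to lie in an even number of $k$-subsets, and the halving conjecture of Hartman (1987) says that this is the only obstruction.
The conjecture has been known for $t\le 2$ since 1998.
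For $t=3$, it was known for $k\le 15$ and for sufficiently large parameters, with no usable threshold.

We prove the halving conjecture for $t=3$, for every $k$ and every $v$.
The complete $k$-uniform hypergraph on $v$ points splits into two $3$-designs of equal size if and only if $3\le v \bmod Q<k\bmod Q$ for some power of two $Q$.
The main step is a direct construction on $2^{n+1}+3$ points for all $n\ge 4$, which are the cases that the known recursions do not reach.
We also obtain the conjecture for $t=4$ when $v=2k$.
\end{abstract}

\section{Introduction}

Call the $k$-subsets of a $v$-set \emph{blocks}.
A \emph{$(t,k,v)$-halving} is a partition of the blocks into two classes such that every set of at most $t$ points lies in equally many blocks of each class.
Each class is then a simple $t$-design of \emph{strength} $t$ that contains exactly half of all blocks.\footnote{In the language of design theory, a halving is a large set $\mathrm{LS}[2](t,k,v)$.}
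For example, a pentagon and a pentagram form a $(1,2,5)$-halving.
For a $(2,3,6)$-halving, take the points $\Z/5\Z\cup\{\infty\}$, and let one class consist of the ten triples $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$.

A set of $i$ points lies in $\binom{v-i}{k-i}$ blocks.
So, for $t\le k\le v$, a halving can exist only if
\begin{equation}\label{eq:adm}
\binom{v-i}{k-i}\ \text{ is even for } i=0,1,\dots,t .
\end{equation}
We call such parameters \emph{admissible}.
\citet{Har87} conjectured that every admissible triple $(t,k,v)$ has a halving.
\citet{Ajo98} proved this for $t\le 2$, and, to our knowledge, no further value of $t$ has been settled since.

The difficulty lies in one family of parameters.
Recursive constructions reduce the conjecture to its \emph{root cases}, in which $v=2q+t$ for a power of two $q$, and $k$ is close to $q$.
For $t=3$, the root cases with $q=4$ and $q=8$ follow from designs found by computer, and this gives the conjecture for $k\le15$ \citep{Lau99}.
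The next root case is the $(3,16,35)$-halving, which has more than four billion blocks.

Our main result settles the case $t=3$.

\begin{theorem}\label{thm:main}
Let $3\le k\le v$. The following are equivalent:
\begin{enumerate}
\item There exists a $(3,k,v)$-halving.
\item The numbers $\binom{v}{k},\binom{v-1}{k-1},\binom{v-2}{k-2},\binom{v-3}{k-3}$ are even.
\item There is a power of two $Q$ with $3\le v\bmod Q<k\bmod Q$.
\end{enumerate}
\end{theorem}

It also gives part of the next case.

\begin{corollary}\label{cor:four}
For $k\ge4$, a $(4,k,2k)$-halving exists if and only if its parameters are admissible.
\end{corollary}

To construct the root cases, we cut almost all blocks into groups of sixteen, each of which can be halved on its own in two opposite ways.
A repeated pairing procedure splits the remaining blocks with only a small imbalance.
We then remove this imbalance from points, pairs and triples in turn, by moving a few blocks to the other class.
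The two choices in each group ensure that every block we want to move starts in the right class.

The proof uses two published designs, on $14$ and $21$ points, and otherwise can be checked by hand.
We do not settle the conjecture for any $t\ge4$; our estimates are too weak for the root cases of strength four on $36$ points with $k=16,17$.

\section{Preliminaries}

\subsection{Trades, Halvings and Cubes}

Let $X$ be a set of $v$ points, and write $[v]=\{1,\dots,v\}$.
For a function $f:\binom Xk\to\Z$ and a set $I\subseteq X$, put
\[
f[I]=\sum_{S\supseteq I}f(S),\qquad \|f\|_j=\sum_{|I|=j}\bigl|f[I]\bigr| .
\]
We call $f$ a \emph{$t$-trade} if $f[I]=0$ whenever $|I|\le t$.
A \emph{$t$-halving} of a family of blocks is a $t$-trade that is $\pm1$ on the family and $0$ elsewhere.
Thus a $(t,k,v)$-halving is a $t$-halving of $\binom Xk$.
The empty family has a halving of every strength.
For $|J|\le j\le k$, double counting gives
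\begin{equation}\label{eq:double}
\sum_{I\supseteq J,\ |I|=j}f[I]=\binom{k-|J|}{j-|J|}f[J].
\end{equation}

The following operations are standard.

\begin{lemma}[Basic Operations]\label{lem:ops}
\leavevmode
\begin{enumerate}
\item A $(t,k,v)$-halving with $t\ge1$ gives a $(t-1,k-1,v-1)$-halving and a $(t-1,k,v-1)$-halving.
\item A $(t,k,v)$-halving gives a $(t,v-k,v)$-halving.
\item If $\mathcal F$ has an $a$-halving and $\mathcal G$ has a $b$-halving, on disjoint point sets $Y$ and $Z$, then $\{A\cup B:A\in\mathcal F,\ B\in\mathcal G\}$ has an $(a+b+1)$-halving.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), fix a point $x$, and restrict $f$ to the blocks that contain $x$, or to those that avoid it.
For $I\not\ni x$, the new sums are $f[I\cup\{x\}]$ and $f[I]-f[I\cup\{x\}]$.
For (2), replace blocks by their complements, and use
\begin{equation}\label{eq:ie}
\sum_{S\cap I=\emptyset}f(S)=\sum_{J\subseteq I}(-1)^{|J|}f[J].
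\end{equation}
For (3), the function $A\cup B\mapsto f(A)g(B)$ has sum $f[I\cap Y]\,g[I\cap Z]$ at $I\subseteq Y\cup Z$.
If $|I|\le a+b+1$, then one of the two factors vanishes.
\end{proof}

All the trades in our construction are built from cubes.

\begin{definition}
Let $A_1,B_1,\dots,A_d,B_d,C$ be disjoint subsets of $X$, with $|A_i|=|B_i|\ge1$ and $|C|+\sum_i|A_i|=k$.
The \emph{$d$-cube} with \emph{directions} $(A_i,B_i)$ and \emph{center} $C$ consists of the $2^d$ blocks $C\cup D_1\cup\dots\cup D_d$ with $D_i\in\{A_i,B_i\}$.
Its \emph{alternating function} $\chi$ gives such a block the sign $(-1)^{|\{i\,:\,D_i=B_i\}|}$, and is zero on other blocks.
The cube is \emph{elementary} if $|A_i|=1$ for all $i$.
\end{definition}

A \emph{$j$-pod} is the alternating function of an elementary $j$-cube with empty center, so it is a function on $\binom Xj$.
We write it as $\dir{a_1}{b_1}\cdots\dir{a_j}{b_j}$, where $A_i=\{a_i\}$ and $B_i=\{b_i\}$.
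For $j\ge1$, the negative of a pod is again a pod.

\begin{lemma}[Sums over a Cube]\label{lem:cube}
Let $\chi$ be the alternating function of a $d$-cube.
\begin{enumerate}
\item We have $\chi[I]\in\{0,\pm1\}$, and $\chi[I]=0$ unless $I$ meets every $A_i\cup B_i$. In particular, $\chi$ is a $(d-1)$-trade.
\item If the cube is elementary, then the function $I\mapsto\chi[I]$ on $d$-sets is the pod with the same directions, and $\|\chi\|_m=2^d\binom{k-d}{m-d}$ for $m\ge d$.
\item If the cube is elementary, then $\chi(S)\chi(S')=(-1)^{|S\setminus S'|}$ for any two of its blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
If $I\subseteq C\cup\bigcup_i(A_i\cup B_i)$, then
\[
\chi[I]=\prod_{i=1}^d\bigl(\mathbf 1[I\cap B_i=\emptyset]-\mathbf 1[I\cap A_i=\emptyset]\bigr),
\]
and otherwise $\chi[I]=0$.
This gives (1) and (2).
For (3), the blocks $S$ and $S'$ differ in exactly $|S\setminus S'|$ directions.
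\end{proof}

\subsection{Related Work}

Most earlier work on halvings is recursive.
It uses the partitionable sets of \citet{AK94}, of which Lemma~\ref{lem:ops}(3) is the basic instance.
The reduction to root cases is due to \citet{Ajo98}, and was extended to large sets of any prime size by \citet{KT03}; see also their survey \citep{KT06}.
We reprove the reduction in Section~\ref{sec:exist} for completeness.
The only outside input that it needs, besides Lucas's theorem, is the following.

\begin{theorem}[\citealp{KR86,Lau99}]\label{thm:known}
There exist a simple $6$-$(14,7,4)$ design and a simple $5$-$(21,10,2184)$ design.
Equivalently, there exist a $(6,7,14)$-halving and a $(5,10,21)$-halving.
\end{theorem}

A second line of work is asymptotic.
\citet{Kee18} constructs large sets of designs when $t$ and $k$ are fixed and $v$ is sufficiently large.
The theorem of \citet{KLP17} gives every admissible halving with $\frac12\binom vk\ge(cv/t)^{ct}$, for an unspecified constant $c$.
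For each $t$, these two results together leave finitely many pairs $(k,v)$.
However, they give no usable bound on those pairs, and so do not settle any value of $t$.

Our construction follows a familiar plan in design theory, used for instance by Keevash: find an approximate solution, and repair it using an integral one.
That pods generate the integral trades goes back to \citet{GJ73} and \citet{GLL80}.\footnote{Cubes along a fixed pairing of the points also appear in the $(2,3,v)$-halvings of \citet{AAKS19}.}
The new ingredients are the partition in Section~\ref{sec:pairing}, which makes the initial error very small, and a repair that is cheap enough to work on $35$ points.

\section{Small Trades are Short Sums of Pods}

This section bounds the number of pods needed to write a given trade.
For a function $\psi$ on $\binom Xj$, put $\|\psi\|=\sum_I|\psi(I)|$.

\begin{proposition}\label{prop:pods}
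Let $v\ge6$ and $j\in\{1,2,3\}$, and let $\psi:\binom Xj\to\Z$ be a $(j-1)$-trade.
Then $\psi$ is a sum of at most $c_j\|\psi\|$ $j$-pods, where $c_1=c_2=\frac12$ and $c_3=5$.
\end{proposition}
\begin{proof}
Pods are $(j-1)$-trades, so subtracting a pod keeps $\psi$ a $(j-1)$-trade.

\paragraph{\boldmath Points ($j=1$):}
If $\psi\ne0$, there are points with $\psi(a)>0>\psi(b)$.
Subtracting $\dir ab$ lowers $\|\psi\|$ by $2$.

\paragraph{\boldmath Pairs ($j=2$):}
View $\psi\neq0$ as a weighted graph in which the weights at each vertex sum to zero.
We claim that it contains a path on four distinct vertices whose three edges alternate in sign.
Take a positive edge $xy$, and negative edges $xx'$ and $yy'$.
If $x'\ne y'$, then $x',x,y,y'$ is such a path.
If $x'=y'=z$, take a positive edge $zu$.
Then $u\notin\{x,y\}$, and $x,y,z,u$ is such a path.

Call the path $a,b,c,d$.
The pod $\dir ac\dir bd$ is $+1$ on $ab$ and $cd$, and $-1$ on $bc$ and $ad$.
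So subtracting it, or its negative, lowers $\|\psi\|$ by at least $2$.

\paragraph{\boldmath Triples ($j=3$):}
We eliminate triples in a triangular order, as in the bases of \citet{Fra90} and \citet{KA90}.
Let $X=[v]$.
Assign weights and pods to triples as follows, where $\{z,z'\}=\{2,3\}$:
\[
\begin{array}{llcl}
\text{triple}&&\text{weight}&\text{pod}\\ \hline
\{a,b,c\},&4\le a<b<c&5&\dir a1\dir b2\dir c3\\
\{z,b,c\},&5\le b<c&2&\dir z1\dir b{z'}\dir c4\\
\{z,4,c\},&6\le c&1&\dir z1\dir 4{z'}\dir c5
\end{array}
\]
All other triples get weight $0$.
These are the triples containing $1$, the triples containing $\{2,3\}$, and $\{2,4,5\}$ and $\{3,4,5\}$.

Each pod is $+1$ on its own triple.
In the first row, its only other triples that can have positive weight are $\{2,a,c\}$ and $\{3,a,b\}$, each of weight at most $2$.
In the second row, the only one is $\{z,4,b\}$, of weight at most $1$.
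In the third row, there are none.
Hence, if $\psi$ is nonzero on a triple of positive weight, subtracting its pod with the appropriate sign lowers $\sum_I\mathrm{weight}(I)\,|\psi(I)|$ by at least $1$.
After at most $5\|\psi\|$ steps, we reach a $2$-trade $\rho$ supported on triples of weight $0$.

It remains to show that $\rho=0$.
Let $c\ge6$.
For $b\ge4$ with $b\ne c$, the only triple of weight $0$ containing $\{b,c\}$ is $\{1,b,c\}$, so $\rho$ vanishes there.
The remaining triples of weight $0$ through $c$ are $\{1,2,c\}$, $\{1,3,c\}$ and $\{2,3,c\}$.
The conditions at the pairs $\{1,c\},\{2,c\},\{3,c\}$ say that any two of these three values sum to zero, so all three vanish.
Thus $\rho$ is supported inside $[5]$.
A triple in $[5]$ is the only triple there that avoids the other two points, so $\rho$ vanishes on it by \eqref{eq:ie}.
\end{proof}

\section{A Construction of Root Halvings}

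The goal of this section is the following theorem.

\begin{theorem}\label{thm:root}
Let $q=2^n$ with $n\ge4$, and let $k\in\{q,q+1\}$.
Then there exists a $(3,k,2q+3)$-halving.
\end{theorem}

Throughout the section, $q$ and $k$ are as above, $v=2q+3$, and $X=[v]$.
These parameters are admissible.
Indeed, by Vandermonde's identity, $\binom{v-i}{k-i}$ for $i\le3$ is a sum of numbers $\binom{2q}{l}$ with $k-3\le l\le k$, and these are even by Lucas's theorem (Theorem~\ref{thm:lucas}).

\subsection{Cubes via Repeated Pairing}\label{sec:pairing}

Given a block $S$, run the following procedure.
At level $l$, there is an ordered list of disjoint \emph{atoms} of size $2^l$, each contained in $S$ or disjoint from it.
The atoms of level $0$ are the single points, in order.
At each level:
\begin{enumerate}
\item Pair the first atom with the second, the third with the fourth, and so on. If one atom is left over, \emph{set it aside}.
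\item Call a pair \emph{split} if exactly one of its atoms lies in $S$. Record each split pair as a direction.
\item Merge each pair that is not split into an atom of the next level.
\end{enumerate}
Stop when no atoms remain.
The \emph{pairing cube} of $S$ has the recorded directions, and its center is the union of the set-aside atoms that lie in $S$.

This cube contains $S$.
Moreover, every merged pair lies inside a single $A_i$, a single $B_i$, or a single set-aside atom.
So every block of the cube splits the same pairs as $S$ at every level, and has the same pairing cube.
Hence the pairing cubes partition $\binom Xk$.

Put $\sigma=\sum_i|A_i|$.
The set-aside atoms have distinct powers of two as sizes.
Those in the center have total size $k-\sigma$, and the others have total size $v-k-\sigma$.
Therefore
\begin{equation}\label{eq:digits}
k-\sigma\ \text{ and }\ v-k-\sigma\ \text{ have no binary digit $1$ in common.}
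\end{equation}
By uniqueness of binary expansions, it also follows that a pairing cube is determined by its split pairs.

Condition \eqref{eq:digits} is very restrictive when $\sigma$ is a sum of few powers of two.

\begin{lemma}[Few Cubes Affect a Small Set]\label{lem:few}
For $|I|=0,1,2,3$, the number of pairing cubes with $\chi[I]\ne0$ is at most $0,2,10,54$, respectively.
\end{lemma}
\begin{proof}
We first list the possible values of $\sigma$, and then count the cubes for each value.

\paragraph{\boldmath Values of $\sigma$:}
Put $a=k-\sigma\geq0$ and $\delta=v-2k\in\{1,3\}$.
Suppose $2^{m-1}\le a<2^m$.
By \eqref{eq:digits}, the larger number $a+\delta$ does not have the digit $2^{m-1}$, so $a+\delta\ge2^m$.

For $k=q+1$ we have $\delta=1$, and so $a=2^m-1$ for some $m\ge0$.
For $k=q$ we have $\delta=3$.
Here $a=2^m-1$ with $m\ge2$ is impossible, because it shares the digit $2$ with $2^m+2$.
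So $a$ is $0$, or $2^m-2$ or $2^m-3$ with $m\ge2$.
In all cases $m\le n$, since $a\le k$.

For $2\le m\le n$, the numbers $q-2^m+2$ and $q-2^m+3$ have $n-m+1$ and $n-m+2$ binary ones.
Hence $\sigma\ne0$, and the possible values of $\sigma$ with at most three ones are:
\[
\begin{array}{l|ccc}
&\text{one}&\text{two}&\text{three}\\ \hline
k=q+1&2,\ \ q&q/2+2,\ \ q+1&3q/4+2\\
k=q&2,\ \ q&q/2+2,\ \ 3&3q/4+2,\ \ q/2+3
\end{array}
\]
Each entry of the table has at most two values.

\paragraph{Counting cubes:}
Suppose $\chi[I]\ne0$.
By Lemma~\ref{lem:cube}, each $A_i\cup B_i$ contains a point of $I$.
Label one such point by $|A_i|$ for each $i$, and label the other points of $I$ by $0$.
The labeling determines the cube, because the split pairs of level $l$ are exactly those containing a point labeled $2^l$.
So it suffices to count ordered $|I|$-tuples of zeros and powers of two whose sum $\sigma$ is in the table.
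There are none when $I=\emptyset$.

If $\sigma$ has one binary one, the nonzero terms are $\{\sigma\}$, $\{\sigma/2,\sigma/2\}$ or $\{\sigma/2,\sigma/4,\sigma/4\}$.
This gives at most $1,3,9$ tuples for $|I|=1,2,3$.
If $\sigma$ has two ones, the nonzero terms are its two digits, possibly with one of them cut in half.
This gives at most $0,2,12$ tuples.
If $\sigma$ has three ones, the terms are its digits, giving at most $0,0,6$ tuples.
Adding these counts and doubling gives $2,10,54$.
\end{proof}

\subsection{Tiles and Poor Blocks}

The $q+1$ pairs of level $0$ do not depend on the block; call them \emph{base pairs}.
A block is \emph{rich} if it splits at least four base pairs, and \emph{poor} otherwise.
The \emph{tile} of a rich block is the elementary $4$-cube through it whose directions are the first four base pairs that it splits.

All blocks of a tile split the same base pairs, so the tiles partition the rich blocks.
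For the same reason, the poor blocks form a union of pairing cubes.
The alternating function of a tile is a $3$-trade, and so the only imbalance will come from the poor blocks.
To measure it, put
\[
M=147\binom v3+127\,q\binom v2+71\,q^2v .
\]

\begin{lemma}[Signing the Poor Blocks]\label{lem:poor}
There is a function $h$, equal to $\pm1$ on poor blocks and $0$ on rich blocks, such that:
\begin{enumerate}
\item $h[\emptyset]=0$, and $h[I]$ is even whenever $|I|\le3$.
\item $20\|h\|_3+40q\|h\|_2+50q^2\|h\|_1\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the sum of the alternating functions of the poor pairing cubes, multiplied by independent uniformly random signs.
Lemma~\ref{lem:few} gives $h[\emptyset]=0$.
Adding the alternating functions of all tiles turns $h$ into a $\pm1$ function on all blocks, without changing $h[I]$ for $|I|\le3$.
So $h[I]$ has the parity of $\binom{v-|I|}{k-|I|}$, which is even.

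By Lemmas~\ref{lem:cube} and~\ref{lem:few}, the expectation of $h[I]^2$ is at most $2,10,54$ for $|I|=1,2,3$.
By Cauchy--Schwarz, the left side of (2) has expectation at most
\[
20\sqrt{54}\binom v3+40\sqrt{10}\,q\binom v2+50\sqrt2\,q^2v\le M .
\]
So some choice of signs satisfies (2).
\end{proof}

\subsection{Corrections via Rich Cubes}

We cancel the imbalance of $h$ using elementary cubes made of rich blocks.
The next lemma shows that there are many of these with any prescribed directions.

\begin{lemma}[Many Centers]\label{lem:centers}
Let $\pi$ be a $j$-pod with $j\in\{1,2,3\}$.
There are more than $16M$ centers $C$ such that the elementary cube with the directions of $\pi$ and center $C$ contains only rich blocks.
\end{lemma}
\begin{proof}
The $2j$ points of $\pi$ meet at most six base pairs, so we can select $q-5$ base pairs that avoid them.
Exactly $13-2j$ points lie neither in $\pi$ nor in a selected pair.
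Put $3-j$ of these into $C$, keep $3-j$ others out of $C$, and call the remaining seven points \emph{spare}.
The rest of $C$ is then a $(k-3)$-subset of the $2q-3$ points that are spare or in selected pairs.
Any such subset that splits at least four selected pairs is suitable.

\paragraph{\boldmath The case $q=16$:}
Here $M=962115+1209040+636160=2807315$, so $16M=44917040$.
The number of subsets is at least $\binom{29}{13}=67863915$.

Consider the subsets that split exactly $s$ of the eleven selected pairs.
There are $\binom{11}{s}2^s$ choices for their points in split pairs.
The parity of the number of spare points is then fixed, which leaves $2^6$ choices for those.
The number of complete pairs among the other $11-s$ is now fixed as well, which leaves at most $\binom{11-s}{\lfloor(11-s)/2\rfloor}$ choices.
Summing over $s\le3$, the number of subsets that split fewer than four selected pairs is at most
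\[
64\,(462+22\cdot252+220\cdot126+1320\cdot70)=8072064 .
\]
This leaves at least $59791851>16M$ suitable subsets.

\paragraph{\boldmath The case $q\ge32$:}
Here $v\le2.1q$, so $M\le(227+281+150)q^3$ and $16M<11000q^3$.
Take one point from each selected pair, together with $k-q+2\in\{2,3\}$ spare points.
This gives at least $21\cdot2^{q-5}$ suitable subsets.
At $q=32$ we have $21\cdot2^{q-5}>2\cdot10^9>11000q^3$, and the ratio of the two sides increases with $q$.
\end{proof}

\begin{lemma}[Correcting the Imbalance]\label{lem:correct}
Let $h$ be as in Lemma~\ref{lem:poor}.
There is a collection of elementary cubes, whose alternating functions have sum $g$, such that:
\begin{enumerate}
\item The cubes contain only rich blocks, and no tile meets two of them.
\item $h-2g$ is a $3$-trade.
\end{enumerate}
\end{lemma}
\begin{proof}
We add the cubes in three stages.
Let $g_j$ be the sum of their alternating functions after stage $j$, with $g_0=0$.
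We arrange that $h-2g_j$ is a $j$-trade.
This holds for $j=0$, since $h[\emptyset]=0$.

\paragraph{\boldmath Stage $j$:}
Define $\psi_j(I)=\frac12(h-2g_{j-1})[I]$ for $|I|=j$.
These values are integers by Lemma~\ref{lem:poor}(1), and $\psi_j$ is a $(j-1)$-trade by \eqref{eq:double}.
By Proposition~\ref{prop:pods}, it is a sum of $P_j\le c_j\|\psi_j\|$ pods.
For each of these pods in turn, add an elementary $j$-cube with the same directions, choosing its center so that (1) is preserved.
By Lemma~\ref{lem:cube}, for any choice of centers, $h-2g_j$ is a $j$-trade.

\paragraph{The number of blocks:}
Write $H_j=\|h\|_j$.
Again for any choice of centers, Lemma~\ref{lem:cube}(2) gives
\[
\|\psi_j\|\le\frac12H_j+\sum_{1\le i<j}2^i\binom{k-i}{j-i}P_i .
\]
Since $k\le q+1$, we obtain
\begin{align*}
P_1&\le\tfrac14H_1,\\
P_2&\le\tfrac12\bigl(\tfrac12H_2+2qP_1\bigr)\le\tfrac14H_2+\tfrac14qH_1,\\
P_3&\le5\bigl(\tfrac12H_3+q(q-1)P_1+4(q-1)P_2\bigr)
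\le\tfrac52H_3+5(q-1)H_2+\tfrac{25}4q(q-1)H_1 .
\end{align*}
Each bound depends only on the earlier stages having been completed.
So, at any moment, the number of blocks in the cubes added so far is at most the sum of these bounds with weights $2,4,8$, which is
\[
20H_3+\bigl(40(q-1)+1\bigr)H_2+\bigl(50q(q-1)+q+\tfrac12\bigr)H_1\le20H_3+40qH_2+50q^2H_1\le M .
\]

\paragraph{Choosing a center:}
It follows that the cubes added so far meet at most $M$ tiles, and these tiles contain at most $16M$ blocks.
For a fixed pod, different centers give disjoint cubes.
So at most $16M$ centers give a cube that meets one of these tiles.
By Lemma~\ref{lem:centers}, some other center gives a cube of rich blocks.
Hence every step can be carried out, and $g=g_3$ is as required.
\end{proof}

\subsection{Assembling the Halving}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Take $h$ and $g$ from Lemmas~\ref{lem:poor} and~\ref{lem:correct}.
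The cubes that make up $g$ are disjoint, so $g$ has values in $\{0,\pm1\}$, and it vanishes on poor blocks.

Let $T$ be a tile, with alternating function $\chi_T$.
It meets at most one cube of $g$.
By Lemma~\ref{lem:cube}(3), any two blocks $S,S'$ common to $T$ and this cube satisfy
\[
\chi_T(S)\chi_T(S')=(-1)^{|S\setminus S'|}=g(S)g(S').
\]
So there is a sign $\epsilon_T$ such that $\epsilon_T\chi_T$ agrees with $g$ on all blocks of $T$ where $g\ne0$.
Put
\[
f=(h-2g)+\sum_T\epsilon_T\chi_T .
\]
This is a sum of $3$-trades, and hence a $3$-trade.
On a poor block, it equals $h$.
On a block of the tile $T$, it equals $\epsilon_T\chi_T$ where $g=0$, and $-\epsilon_T\chi_T$ where $g\ne0$.
Thus $f$ is $\pm1$ on every block.
\end{proof}

\section{Existence of Halvings}\label{sec:exist}

We now pass from the root cases to all parameters.
Lemmas~\ref{lem:adm} and~\ref{lem:add} are known \citep[see][]{Ajo98,KT03}, and we include short proofs.

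\subsection{Admissible Parameters}

\begin{lemma}\label{lem:adm}
If $t\le k\le v$ and $(t,k,v)$ is admissible, then there is a power of two $Q$ with $t\le v\bmod Q<k\bmod Q$.
\end{lemma}
\begin{proof}
Put $u=v-t$.
We have $\binom{v-i}{k-i}=\sum_{j=0}^{t-i}\binom{t-i}{j}\binom{u}{k-i-j}$, and this system is unitriangular.
So \eqref{eq:adm} implies that $\binom ul$ is even for $k-t\le l\le k$.

In particular, $0<k-t\le u$.
Let $l_0$ be the largest integer below $k-t$ with $\binom u{l_0}$ odd.
By Lucas's theorem, the binary ones of $l_0$ form a proper subset of those of $u$.
Let $Q$ be the lowest binary digit of $u$ that is missing from $l_0$, and put $r=u\bmod Q$.
Then $l_0=cQ+r$ for some $c$, and $\binom{u}{(c+1)Q}$ is odd.
As $(c+1)Q>l_0$, we must have $(c+1)Q>k$.
So $cQ+r+t<k<(c+1)Q$, which gives $v\bmod Q=r+t<k\bmod Q$.
\end{proof}

\subsection{Halvings of Strength Three}

Let $Q$ be a power of two.
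Call an integer $w\ge0$ \emph{$Q$-good} if $\binom{[w+3]}{k}$ has a $3$-halving for every $k$ with $k\bmod Q>3$.
The integer $0$ is $Q$-good, as all these families are then empty.

\begin{lemma}[Adding Good Integers]\label{lem:add}
If $w$ and $w'$ are $Q$-good, then so is $w+w'$.
\end{lemma}
\begin{proof}
Fix $k$ with $k\bmod Q>3$; in particular, $Q\ge8$.
We first note that, for $0\le s\le3$,
\begin{equation}\label{eq:lower}
\binom{[w+s]}{i}\text{ and }\binom{[w'+s]}{i}\text{ have $s$-halvings whenever } i\bmod Q>s .
\end{equation}
Indeed, some $j\in\{0,\dots,3-s\}$ has $(i+j)\bmod Q>3$.
Start from a $3$-halving with block size $i+j$, and apply Lemma~\ref{lem:ops}(1) a total of $3-s$ times, lowering the block size $j$ times.

For a $k$-subset $S$ of $[w+w'+3]$, put $\phi(s)=|S\cap[w+s]|\bmod Q$ for $0\le s\le3$.
If $s\ge1$ and $\phi(s)>s$, then $\phi(s-1)>s-1$.
So every block falls into exactly one of the following cases.
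We partition each case into groups that have $3$-halvings; the sum of these is the required halving.

\paragraph{\boldmath $\phi(3)>3$:}
Group the blocks by $S\setminus[w+3]$.
Each group consists of a fixed set joined with all $i$-subsets of $[w+3]$, where $i\bmod Q>3$.

\paragraph{\boldmath $\phi(0)=0$:}
Group the blocks by $S\cap[w]$.
Each group consists of a fixed set joined with all $i$-subsets of the last $w'+3$ points, where $i\equiv k\pmod Q$.

\paragraph{\boldmath $\phi(s-1)>s-1$ and $\phi(s)\le s$, for some $1\le s\le3$:}
This condition depends only on $i=|S\cap[w+s-1]|$ and on whether $w+s\in S$.
Group the blocks by these two data.
Apart from the point $w+s$, a group consists of all unions of an $i$-subset of $[w+s-1]$ and an $i'$-subset of the last $w'+3-s$ points.
Here $i\bmod Q>s-1$, and $i'\bmod Q=(k\bmod Q)-\phi(s)>3-s$.
By \eqref{eq:lower}, the two factors have halvings of strengths $s-1$ and $3-s$.
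By Lemma~\ref{lem:ops}(3), the group has a $3$-halving.
\end{proof}

\begin{lemma}\label{lem:powers}
Every power of two $Q$ is $Q$-good.
\end{lemma}
\begin{proof}
For $Q\le4$ there is nothing to prove.
Let $Q=2q\ge8$, and suppose that $q$ is $q$-good.
We need a $(3,k,2q+3)$-halving for each $k$ with $3<k<2q$.
If $k\bmod q>3$, it exists by Lemma~\ref{lem:add} with $w=w'=q$.

Otherwise $q\le k\le q+3$, and by Lemma~\ref{lem:ops}(2) we may assume $k\in\{q,q+1\}$.
For $q=4$, apply Lemma~\ref{lem:ops}(1) three times to the $(6,7,14)$-halving of Theorem~\ref{thm:known}.
For $q=8$, apply it twice to the $(5,10,21)$-halving.
For $q\ge16$, use Theorem~\ref{thm:root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in the introduction that (1) implies (2), and Lemma~\ref{lem:adm} shows that (2) implies (3).
Assume (3), and write $v=w+3+r$, where $Q$ divides $w$ and $3+r=v\bmod Q$.
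By Lemmas~\ref{lem:add} and~\ref{lem:powers}, $w$ is $Q$-good.

Group the blocks by their intersection with the last $r$ points.
Each group consists of a fixed set joined with all $(k-j)$-subsets of $[w+3]$, for some $0\le j\le r$.
Since $k\bmod Q>3+r$, we have $(k-j)\bmod Q>3$.
So every group has a $3$-halving, and (1) follows.
\end{proof}

\subsection{Halvings of Strength Four on the Middle Layer}

The corollary follows from the extension construction of \citet{All75}.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
If $(4,k,2k)$ is admissible, then so is $(3,k-1,2k-1)$.
Let $f$ be a halving with the latter parameters, on the point set $X$, and add a new point $\infty$.
For $S\in\binom X{k-1}$, put $F(S\cup\{\infty\})=f(S)$ and $F(X\setminus S)=-f(S)$.
This assigns a sign to every $k$-subset of $X\cup\{\infty\}$.

Let $|I|\le4$.
If $\infty\in I$, then $F[I]=f[I\setminus\{\infty\}]=0$.
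Otherwise, \eqref{eq:ie} gives $F[I]=f[I]-(-1)^{|I|}f[I]$.
This vanishes for $|I|\le3$ because $f$ is a $3$-trade, and for $|I|=4$ because the two terms cancel.
\end{proof}

\appendix

\section{Parity of Binomial Coefficients}

\begin{theorem}[Lucas]\label{thm:lucas}
For integers $u,l\ge0$, the number $\binom ul$ is odd if and only if every binary digit $1$ of $l$ is also a binary digit $1$ of $u$.
\end{theorem}

\end{document}
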